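\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\puR}{\tilde{\mathbb R}}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\KR}{\mathbf K\,\mathbb R\mathrm{Var}}
\newcommand{\Mil}{\mathscr S}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rv}{rv}
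\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Real motivic Milnor fiber and homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motivic and the topological Milnor fibers of a real polynomial have the same Euler characteristic. We show that this is the only link between the motivic Milnor fiber and homotopy type, in two senses. First, every nonempty finite polyhedron and every integer polynomial with the same Euler characteristic occur together as the homotopy type and the virtual Poincar\'e polynomial of the Milnor fiber of an isolated hypersurface singularity. Second, any homotopy invariant of nonempty Milnor fibers that is determined by the motivic Milnor fiber, taken in the unlocalized Grothendieck ring of real varieties, together with the real zeta functions, is a function of the Euler characteristic. The proofs use Hrushovski-Kazhdan integration over the real Puiseux series.
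\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A motivic Milnor fiber earns its name through the invariants of the topological Milnor fiber that can be extracted from it. For an isolated complex hypersurface singularity, the Denef-Loeser construction \cite{DL2} yields the Hodge spectrum, hence the Milnor number, and hence the homotopy type of the Milnor fiber. The goal of this paper is to determine how much of the homotopy type survives over $\R$.

Let $f:(\R^d,0)\to(\R,0)$ be a polynomial function. Its (positive, closed) topological Milnor fiber is
\[
F_f=\{x\in\R^d : |x|\le\epsilon,\ f(x)=a\},\qquad 0<a\ll\epsilon\ll1 .
\]
Let $\puR$ be the field of real Puiseux series in $t$ and $\MM$ the maximal ideal of its valuation ring. Write $\rv(c)$ for the leading term of $c\in\puR$. Extending the work of Hrushovski and Loeser \cite{HL}, Fichou and Yin \cite{FY} obtain the real motivic Milnor fiber as a volume,
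\[
\Mil_f=\Vol(\mathcal X_f)\in\KR,\qquad \mathcal X_f=\{x\in\MM^d:\rv f(x)=\rv t\},
\]
where $\KR$ is the Grothendieck ring of real varieties. We forget the $\mu_2$-action throughout. The virtual Poincar\'e polynomial $\beta:\KR\to\Z[u]$ specializes at $u=-1$ to the Euler characteristic, and
\begin{equation}\label{euler}
\beta(\Mil_f)(-1)=\chi(F_f).
\end{equation}
This is due to Comte and Fichou \cite{CF}, and is proved without resolution of singularities in \cite[\S~4.2]{FY}. No other invariant of $F_f$ is recovered there. Fichou and Yin also ask whether $\beta\circ\Vol$ comes from a limit structure, in the way its complex counterpart comes from the limit mixed Hodge structure.

Our first result, Theorem~\ref{main:A}, says that (\ref{euler}) is the only constraint. \emph{Given a nonempty finite polyhedron $P$ and $b\in\Z[u]$ with $b(-1)=\chi(P)$, there is an isolated singularity $f$ with}
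\[
F_f\simeq P\qquad\text{and}\qquad\beta(\Mil_f)=b .
\]
Here $\simeq$ denotes homotopy equivalence. In particular, no filtration on the homology of $F_f$ can have $\beta(\Mil_f)$ as its weight polynomial in general (Corollary~\ref{no:weight}).

One might still hope to recover more from the class $\Mil_f$ itself, or from the real zeta functions of \cite{F}. These refine those of \cite{KP} and are the principal tool in the blow-Nash classification of germs. Our second result, Theorem~\ref{main:B}, rules this out. \emph{For every pair $Q\subseteq P$ of pointed finite polyhedra there are isolated singularities $f_+$, $f_-$, in the same variables, with the same motivic Milnor fiber and the same zeta functions, such that}
\[
F_{f_-}\simeq P\qquad\text{and}\qquad F_{f_+}\simeq Q\vee P/Q .
\]
It follows that every homotopy invariant of nonempty Milnor fibers determined by these data is a function of $\chi$ (Corollary~\ref{only:chi}).

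Both results are first arranged for a coordinate function $z$ on a singular algebraic set $\{h=0\}$, where cutting and pasting is easy. They are then transferred to the polynomial
\[
z^N-h^M-|x|^{2L},\qquad M\ll N\ll L.
\]
The transfer is a computation of Thom-Sebastiani type, modeled on those of Guibert, Loeser, and Merle \cite{G,GLM} and of \cite[\S~5]{FY}. It produces a convolution term. The point special to real geometry is that $\beta$ kills this term when $N$ is odd and $M$, $L$ are sufficiently divisible.

The closest earlier work consists of examples. McCrory and Parusi\'nski \cite{MP1} show that $\beta$ is not a topological invariant of singular varieties. Fichou and Yin compute $\beta(\Mil_f)=0$ for $f=x^6+x^2y^2+y^6$, whose Milnor fiber is a circle. That a change of sign in a degeneration can alter the real locus while leaving the motivic nearby fiber intact is familiar from Viro's patchworking; see \cite{Br} for the motivic side. We use the simplest case of this, the two smoothings of a node. The topological universality of real singularities goes back to Akbulut and King \cite{AK}. In the positive direction, Campesato, Fichou, and Parusi\'nski \cite{CFP} derive both the motivic and the topological Milnor fibrations from a single object, which remembers how the strata of a resolution are glued.

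The scope of the paper is limited. It settles the comparison with homotopy types when the number of variables is unrestricted. It does not treat the $\mu_2$-equivariant class. Nor does it resolve the deeper problems of the subject, such as the optimal threshold in the Thom-Sebastiani formula of \cite{GLM,FY} or the motivic monodromy conjecture, for which see \cite{Es}.

\subsubsection*{Conventions}
An \emph{isolated singularity} is a real polynomial $f$ with $f(0)=0$ such that $0$ is an isolated critical point of $f$ in $\C^d$. The valuation ring of $\puR$ is $\OO$, the valuation is $\val$, and the leading coefficient is $\ac$. We set $\rv 0=0$ and $\LL=[\A^1]$. The following observation is used constantly: if $c,c'\in\puR$ are nonnegative, then $\rv(c+c')$ depends only on $\rv c$ and $\rv c'$.

\section{Volumes over the real Puiseux series}

\subsection{The virtual Poincar\'e polynomial}\label{sec:beta}

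The ring $\KR$ is the quotient of the Grothendieck ring of varieties over $\R$ by the classes of varieties without real points. The ring homomorphism $\beta:\KR\to\Z[u]$ sends a compact nonsingular real variety to its Poincar\'e polynomial with $\mathbb F_2$-coefficients \cite{MP1}. Thus $\beta(\LL)=u$.

An $\mathcal{AS}$-set is a boolean combination of compact semialgebraic arc-symmetric sets. Zariski constructible sets and compact Nash manifolds are examples, and the class is stable under products and under inverse images by regular maps. By \cite{F} and \cite{MP2}, $\beta$ extends to $\mathcal{AS}$-sets, and two $\mathcal{AS}$-sets have the same $\beta$ if there is a bijection between them whose graph is an $\mathcal{AS}$-set.

\subsection{Tubes}

A subset of $\puR^n$ is \emph{constructible} if it is a boolean combination of sets $\{\val g\le\val g'\}$, where $g,g'$ are polynomials over $\puR$. Descent of the Hrushovski-Kazhdan integral \cite{HK} gives an additive and multiplicative invariant $\Vol$ of constructible sets with values in $\KR$; see \cite[\S\S~3.1, 3.3]{FY}. It is preserved by every bijection that, together with its inverse, is rational on each piece of a finite constructible partition. Points and open discs have volume $1$.

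We need one formula for it. Let $Y$ be a smooth affine variety over $\R$, $y=(y_1,\dots,y_k):Y\to\A^k$ a smooth morphism, and $E$ a nonempty Zariski constructible set of real points of $y^{-1}(0)$. Write $\bar x$ for the reduction of $x\in Y(\OO)$. The \emph{tube} of $(Y,y,E)$ is
\[
T=\{x\in Y(\OO):\bar x\in E,\ y_1(x)\cdots y_k(x)\ne0\}.
\]
For $x\in T$ set
\[
\gamma(x)=\val y(x)\in\Q_{>0}^k,\qquad \alpha(x)=(\bar x,\ac y(x))\in U:=E\times(\R^\times)^k .
\]
Each $\lambda\in\Z^k$ defines an action of $\R^\times$ on the second factor of $U$.

Let $\Delta\subseteq\Q_{>0}^k$ be a relatively open rational polyhedron. Let $W\subseteq U$ be Zariski constructible and stable under every $\lambda$ parallel to $\Delta$. Then
\begin{equation}\label{tube}
\Vol\{x\in T:\gamma(x)\in\Delta,\ \alpha(x)\in W\}=\chi_b(\Delta)[W].
\end{equation}
Here $\chi_b$ is the bounded Euler characteristic. For such a $\Delta$ it equals $(-1)^{\dim\Delta}$ if $\Delta$ is nonempty and bounded, and $0$ otherwise. Indeed, after completing $y$ to \'etale coordinates, Hensel's lemma identifies the set in (\ref{tube}) with the lift of a set of leading terms. A monomial change of coordinates splits the latter into a value group factor and a residue field factor, and (\ref{tube}) is then the definition of the retraction $\mathbb E_b$ in \cite[\S~2]{FY}.

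\begin{nota}\label{charts}
Let $z$ be the last coordinate on $\A^d$, $\rho=x_1^2+\dots+x_d^2$, and $h$ a real polynomial with $h(0)=0$. There are finitely many triples $(Y,y,E)$ as above, with morphisms $\pi:Y\to\A^d$, such that:
\begin{itemize}
\item $\pi(E)=\{0\}$, and $\pi$ factors through the blow-up of the origin;
\item $\pi$ is an immersion on $\{y_1\cdots y_k\ne0\}$, and the sets $\pi(T)$ partition $\MM^d\cap\{z\ne0\}$;
\item $z\circ\pi=\epsilon_0y^{A_0}$ and $\rho\circ\pi=\epsilon_2y^{A_2}$, and either $h\circ\pi=0$ or $h\circ\pi=\epsilon_1y^{A_1}$. Here the $\epsilon_j$ are units and $A_j\in\Z_{\ge0}^k\smallsetminus\{0\}$.
\end{itemize}
To obtain them, blow up the origin and take a log resolution of the product of those among $z,\rho,h$ that are not identically zero. Cut the real fiber over $0$ by the strata and by affine open sets. Then repeat on the subvariety that has been left out, by noetherian induction. We call these data \emph{charts} and identify $T$ with $\pi(T)$.

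We regard the $A_j$ as linear forms on $\Q^k$, and define $a_j:U\to\R^\times$ by $a_j(e,\eta)=\epsilon_j(e)\eta^{A_j}$. So on $T$ we have $\val z=A_0\gamma$ and $\ac z=a_0(\alpha)$, and likewise for $h$ and $\rho$.
\end{nota}

\subsection{Zeta functions}

Let $\mu$ be the motivic measure on the set $(t\R[[t]])^d$ of real arcs at the origin, realized through $\beta$ in $\Z((u^{-1}))$. A cylinder with base $C$ at level $n$ has measure $\beta(C)u^{-nd}$. This measure satisfies the change of variables formula \cite{DL1,F}. For $S$ equal to $\{1\}$, $\{-1\}$, or $\R^\times$, set
\[
Z_f^S=\sum_{m\ge1}\mu\{\val f=m,\ \ac f\in S\}\,\mathsf T^m .
\]
These are the two signed zeta functions and the naive zeta function of \cite{F}. We call them \emph{the zeta functions} of $f$.

\section{Thickening an algebraic germ}

Keep Notation~\ref{charts} and let $X=h^{-1}(0)$. The topological and the motivic Milnor fibers of $z$ on $X$ are
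\begin{gather*}
F(X)=X(\R)\cap[-\epsilon,\epsilon]^d\cap\{z=\zeta\},\qquad 0<\zeta\ll\epsilon\ll1,\\
\Mil(X)=\Vol\big(X(\puR)\cap\MM^d\cap\{\rv z=\rv t\}\big).
\end{gather*}
We compare them with those of
\begin{equation}\label{def:f}
f=z^N-\psi,\qquad \psi=h^M+\rho^L+p .
\end{equation}

\begin{hyp}\label{hyp}
The data in (\ref{def:f}) are chosen in the following order. The integer $M>0$ is even and sufficiently divisible. The integer $N$ is odd and sufficiently large. The integer $L$ is a sufficiently large multiple of $M$. Finally, $p$ is a general real homogeneous polynomial whose degree is sufficiently large and exceeds $2L$.
\end{hyp}

The precise requirements appear in the proofs. Each involves only $h$ and the earlier choices, so the same $M$, $N$, $L$ can be used for finitely many $h$ at once.

On $\MM^d$ we have $\psi\ge0$ and $\rv\psi=\rv(h^M+\rho^L)$. Consider the sets
\begin{align*}
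\mathcal A&=\{x\in\MM^d:\val z^N=1,\ \rv(z^N-\psi)=\rv t\},\\
\mathcal B&=\{x\in\MM^d:\val z^N=1,\ \rv z^N=\rv\psi\},
\end{align*}
and the sets of arcs
\begin{align*}
\mathcal C_m^S&=\{\min(\val z^N,\val\psi)=m,\ \text{the coefficient of $t^m$ in $f$ lies in }S\},\\
\mathcal D_j&=\{\val z^N=j,\ \rv z^N=\rv\psi\}.
\end{align*}
Membership in any of these four sets depends only on $z$, $\rv h$, and $\rv\rho$.

\begin{thm}\label{thick}
Under Hypothesis~\ref{hyp}:
\begin{enumerate}
\item[(a)] $f$ is an isolated singularity and $F_f\simeq F(X)$;
\item[(b)] $\Mil_f=\Vol(\mathcal A)-\Vol(\mathcal B)$;
\item[(c)] $\beta(\Mil_f)=\beta(\Mil(X))$;
\item[(d)] the coefficient of $\mathsf T^m$ in $Z^S_f$ is $\mu(\mathcal C^S_m)+\beta(S)\sum_{0<j<m}u^{j-m}\mu(\mathcal D_j)$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section.

\subsection{The topological Milnor fiber}

We use Hardt's triviality theorem \cite[\S~9.3]{BCR} together with the following remark. Given a finite semialgebraic partition of $\R^n$, there are $\epsilon_0>0$ and $K$ such that one piece contains the region
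\[
H_n=\{0<c_1<\epsilon_0,\ 0<c_2<c_1^K,\ \dots,\ 0<c_n<c_{n-1}^K\}.
\]
This is because a nonzero polynomial has the sign of a single one of its terms on such a region.

Let $G\subseteq\R^d\smallsetminus\{0\}$ be semialgebraic, and let $\nu$ be the Euclidean norm or the maximum norm. For small $\epsilon$, the set $G\cap\{\nu\le\epsilon\}$ deformation retracts onto $G\cap\{\nu=\epsilon\}$, and decreasing $\epsilon$ gives homotopy equivalences. Denote this homotopy type by $\lk(G)$.

Suppose that another basis of neighborhoods of $0$ also has the property that the inclusions between its traces on $G$ are homotopy equivalences. Since the two bases are interleaved, these traces have the homotopy type $\lk(G)$. In particular, $\lk(G)$ does not depend on $\nu$ and is preserved by homeomorphisms of germs.

\begin{lem}\label{slice}
Let $g$ be a polynomial that vanishes at $0$ and is positive on $G$. Then, for $0<a\ll\epsilon\ll1$,
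\[
G\cap\{\nu\le\epsilon,\ g=a\}\simeq\lk(G).
\]
\end{lem}

\begin{proof}
The map $(\nu,g)$ on $G$ is trivial over a region $H_2$. For each $\epsilon<\epsilon_0$, the function $g$ on $G\cap\{\nu\le\epsilon\}$ is trivial over some interval $(0,a_\epsilon]$. For $a\le a_\epsilon$ put $G(\epsilon,a)=G\cap\{\nu\le\epsilon,\ g\le a\}$.

By the second trivialization, $G(\epsilon,a)$ deformation retracts onto the set in the statement, and decreasing $a$ gives homotopy equivalences. By the first, $G(\epsilon',a)\subseteq G(\epsilon,a)$ is a homotopy equivalence when $\epsilon'<\epsilon$ and $a<\epsilon'^K$. So all inclusions among the $G(\epsilon,a)$ are homotopy equivalences. These sets are the traces on $G$ of a basis of neighborhoods of $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thick}(a)]
Let $f_0=z^N-h^M$ and $f_1=f_0-\rho^L$. Since $z>0$ on $\{f_0>0\}$, Lemma~\ref{slice} gives
\[
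\lk\{f_0>0\}\simeq[-\epsilon,\epsilon]^d\cap\{z=\zeta,\ |h|<\zeta^{N/M}\},\qquad 0<\zeta\ll\epsilon\ll1 .
\]
The map $(\epsilon,z,|h|)$ on $\{(\epsilon,x):x\in[-\epsilon,\epsilon]^d\}$ is trivial over a region $H_3$, whose exponent $K$ depends only on $h$. If $N>KM$, we may therefore replace $\zeta^{N/M}$ by any smaller positive number. By triangulation, a small sublevel set of $|h|$ on a compact semialgebraic set deformation retracts onto the zero set. So $\lk\{f_0>0\}\simeq F(X)$.

Next, the map $(\rho,f_0)$ is trivial over a region $H_2$, which by Sard's theorem we may take to contain no critical values. Take $L$ larger than its exponent. Then, on each small sphere, $\{f_0>\rho^L\}\subseteq\{f_0>0\}$ is a homotopy equivalence. Hence $\lk\{f_1>0\}\simeq F(X)$.

A real critical point of $f_1$ near $0$ satisfies $f_0=\rho^L$ and is critical for $(\rho,f_0)$, so it is the origin. Thus $|\nabla f_1|\ge c|x|^{r-1}$ near $0$ for some $c>0$ and $r$. The Kuiper-Kuo theorem \cite{Kuo} says that, under this inequality, adding terms of order greater than $r$ does not change the germ of $f_1$ up to a homeomorphism of $(\R^d,0)$. So, for $\deg p>r$, Lemma~\ref{slice} gives
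\[
F_f\simeq\lk\{f>0\}\simeq F(X).
\]

Finally, the pairs $(x,p)$ with $x\in\C^d\smallsetminus\{0\}$ and $f_1(x)=p(x)$ form a smooth variety. By generic smoothness, the complex hypersurface $f=0$ is smooth outside $0$ for general $p$. All critical points of $f$ near $0$ lie on it, so $0$ is an isolated critical point.
\end{proof}

\subsection{The motivic Milnor fiber}

Write $(m_0,m_1,m_2)=(N,M,L)$ and fix a chart. If $h\circ\pi=0$, the index $1$ is omitted below. Since $\pi$ factors through the blow-up of the origin, $p/\rho^L$ is regular near $E$ and vanishes on $E$.

For a nonempty $J\subseteq\{1,2\}$, let $\sigma_J\subseteq\Q_{>0}^k$ be the relatively open cone given by
\[
m_jA_j\gamma=m_0A_0\gamma\quad(j\in J),\qquad m_jA_j\gamma>m_0A_0\gamma\quad(j\in\{1,2\}\smallsetminus J).
\]
The locus $\val z^N=\val\psi$ in $T$ is the disjoint union of the loci $\gamma\in\sigma_J$. On such a locus, $\ac z^N=a(\alpha)$ and $\ac\psi=b_J(\alpha)$, where
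\[
a=a_0^N,\qquad b_J=\sum_{j\in J}a_j^{m_j}>0 .
\]
Put $W_J^0=\{a=b_J\}$ and $W_J^1=\{a=b_J+1\}$, as subsets of $U$.

Whenever $A_0$ is not in the span of the $A_j$, $j\in J$, fix $\lambda_J\in\Z^k$ with
\[
A_j\lambda_J=0\quad(j\in J),\qquad n_J:=A_0\lambda_J>0 .
\]
These choices do not depend on $M$, $N$, $L$. \emph{We require $M$ to be divisible by all the integers $2n_J$, in all charts.}

\begin{lem}\label{indep}
If $\sigma_J\ne\emptyset$ then $\lambda_J$ is defined. The action of $c\in\R^\times$ through $\lambda_J$ fixes $a_j$ for $j\in J$, and multiplies $a$ by $c^{Nn_J}$.
\end{lem}

\begin{proof}
Suppose that $A_0$ is in the span, and fix a relation $A_0=c_1A_1+c_2A_2$ with $c_j=0$ for $j\notin J$. Evaluating it at a point of $\sigma_J$ gives
\[
1/N=c_1/M+c_2/L.
\]
For $N$ large and $L\ge N$ this forces $c_1=0$. It is then impossible for $L>|c_2|N$. Only finitely many relations have to be considered. The second assertion is clear.
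\end{proof}

\begin{proof}[Proof of Theorem~\ref{thick}(b)]
On $\mathcal X_f$ we have $z^N=f+\psi\ge f>0$, and so $\val z^N\le1$. Thus $\mathcal X_f$ is the disjoint union of $\mathcal A$ and $\mathcal B'=\mathcal X_f\cap\{\val z^N<1\}$. On $\mathcal B'$ we have $\rv z^N=\rv\psi$. We must show that $\Vol(\mathcal B')=-\Vol(\mathcal B)$.

In each chart, subdivide each $\sigma_J$ into relatively open unimodular cones. It is enough to compare the parts of $\mathcal B$ and $\mathcal B'$ on which $\gamma$ lies in one such cone $\sigma$, say of dimension $s$.

There are monomial coordinates $y'=(y'_1,\dots,y'_s)$ and $y''$ in which $\sigma$ is given by $\val y'>0$, $\val y''=0$. Let
\[
Y'=Y\times_{\A^k}(\A^s\times\mathbb G_m^{k-s}).
\]
In these coordinates $\val z^N=\ell(\val y')$, where $\ell\ne0$ is a linear form with nonnegative coefficients. By (\ref{tube}), the part of $\mathcal B$ has volume $\chi_b(\Delta)[W_J^0]$, with
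\[
\Delta=\{\gamma'\in\Q_{>0}^s:\ell(\gamma')=1\}.
\]

The function $\theta=1-\psi/z^N$ is regular on $Y'$ near the real points of $\{y'=0\}$ that lie over $E$. At these points it equals $1-b_J/a$, which is a function of the point of $E$ and of $y''$ alone. By Lemma~\ref{indep}, one of its partial derivatives in $y''$ is nonzero. So $(y',\theta)$ is a smooth morphism near these points, and we may apply (\ref{tube}) to it.

Since $f=z^N\theta$, the part of $\mathcal B'$ is given by
\[
(\val y',\val\theta)\in\Delta'=\{(\gamma',\delta)\in\Q_{>0}^{s+1}:\ell(\gamma')+\delta=1\},\qquad a\cdot\ac\theta=1 .
\]
The last equation determines $\ac\theta$. Hence this part has volume $\chi_b(\Delta')[W^0_J]$. If all coefficients of $\ell$ are positive, then $\Delta$ and $\Delta'$ are open simplices of dimensions $s-1$ and $s$. Otherwise both are unbounded. In either case $\chi_b(\Delta')=-\chi_b(\Delta)$.
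\end{proof}

Split $\mathcal A$ into $\mathcal A_1=\mathcal A\cap\{\val\psi>1\}$ and $\mathcal A_2=\mathcal A\cap\{\val\psi=1\}$. Part (c) of the theorem follows from part (b) and the next two lemmas.

\begin{lem}
$\Vol(\mathcal A_1)=\Mil(X)$.
\end{lem}

\begin{proof}
As $N$ is odd, $a=1$ means $a_0=1$. So each chart contributes $\chi_b(\Delta)[\{a_0=1\}]$ to $\Vol(\mathcal A_1)$, where
\[
\Delta=\{NA_0\gamma=1,\ MA_1\gamma>1,\ LA_2\gamma>1\}.
\]
If some entry of $A_0$ is zero, then $\Delta$ is empty or unbounded. Such a chart contributes neither to $\Vol(\mathcal A_1)$ nor to $\Mil(X)$.

Suppose that all entries of $A_0$ are positive. If $h\circ\pi\ne0$, then $MA_1\le NA_0$ entrywise for $N$ large, and $\Delta$ is empty. If $h\circ\pi=0$, the middle condition is absent, and for $L$ large $\Delta$ is nonempty and bounded, of dimension $k-1$. The contribution is then $(-1)^{k-1}[\{a_0=1\}]$, which is also the contribution of this chart to $\Mil(X)$.
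\end{proof}

\begin{lem}
$\beta(\Vol\mathcal A_2)=\beta(\Vol\mathcal B)$.
\end{lem}

\begin{proof}
Let $\Delta_J=\sigma_J\cap\{NA_0\gamma=1\}$. By (\ref{tube}), summing over all charts and all $J$,
\[
\Vol(\mathcal A_2)-\Vol(\mathcal B)=\sum\chi_b(\Delta_J)\big([W_J^1]-[W_J^0]\big).
\]
So it suffices to show that $\beta(W^0_J)=\beta(W_J^1)$ when $\sigma_J\ne\emptyset$.

Put $n=n_J$ and $w=(a_j^{m_j/2n})_{j\in J}$. This is a tuple of regular functions on $U$, invariant under $\lambda_J$, and $b_J=\sum w_j^{2n}$. On every real projective space,
\[
\vartheta([v])=\Big(\sum v_i^{2n}\Big)^{1/n}\Big/\sum v_i^2
\]
is a positive Nash function. Its graph is a compact Nash manifold. Consequently the set $\Gamma$ of tuples $(q,\vartheta_0,\vartheta_1,c)\in W_J^0\times\R^3$ with
\[
\vartheta_0=\vartheta([w(q)]),\qquad\vartheta_1=\vartheta([1:w(q)]),\qquad c^N|w(q)|^2\vartheta_0=(1+|w(q)|^2)\vartheta_1
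\]
is an $\mathcal{AS}$-set. Since $N$ is odd, it projects bijectively onto $W_J^0$.

On $\Gamma$ we have $c^{Nn}=(1+b_J)/b_J$, and $c$ depends only on $w(q)$. By Lemma~\ref{indep}, letting $c$ act on $q$ through $\lambda_J$ defines a regular bijection from $\Gamma$ onto $W_J^1$. By \S~\ref{sec:beta}, $\beta(W_J^0)=\beta(\Gamma)=\beta(W_J^1)$.
\end{proof}

\subsection{The zeta functions}

\begin{proof}[Proof of Theorem~\ref{thick}(d)]
An arc with $\val f=m$ and $\ac f\in S$ lies either in $\mathcal C_m^S$ or in some $\mathcal D_j$ with $j<m$. We must show that, inside $\mathcal D_j$, these conditions cut out a set of measure $\beta(S)u^{j-m}\mu(\mathcal D_j)$.

Only charts of dimension $d$ matter, and in such a chart the order of the Jacobian of $\pi$ depends only on $\gamma$. By the change of variables formula we may fix a chart and an integral $\gamma\in\sigma_J$ with $NA_0\gamma=j$. Write $y_i=t^{\gamma_i}\eta_i(t)$, and complete $y$ to \'etale coordinates.

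For $i\ge1$, the coefficient of $t^{j+i}$ in $f$ depends only on the $i$-jets of $\eta$ and of the remaining coordinates. It is an affine function of the coefficient of $t^i$ in $\eta$, with linear part the differential of $a-b_J$ in the torus direction. This differential is nonzero by Lemma~\ref{indep}. So each of the $m-j-1$ vanishing conditions multiplies the measure by $u^{-1}$, and the last condition multiplies it by $\beta(S)u^{-1}$.
\end{proof}

\section{Prescribing the virtual Poincar\'e polynomial}

\begin{thm}\label{main:A}
Let $P$ be a nonempty finite polyhedron and $b\in\Z[u]$. There is an isolated singularity $f$ with $F_f\simeq P$ and $\beta(\Mil_f)=b$ if and only if $b(-1)=\chi(P)$.
\end{thm}

We shall apply Theorem~\ref{thick} to cones. For a real algebraic set $V\subseteq\R^n$, put
\[
\langle V\rangle=\Vol\big(V(\puR)\cap(t^{-1}\MM)^n\big).
\]
This invariant is multiplicative and satisfies inclusion-exclusion. It equals $1$ on nonempty affine subspaces.

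\begin{nota}\label{VP}
Let $P$ be a simplicial complex whose vertices are among $1,\dots,n$. Realize it on the standard basis of $\R^n$, and let $V_P$ be the union of the affine spans of its simplices. The assignment $P\mapsto V_P$ commutes with unions and intersections of subcomplexes. By induction on the number of simplices, the inclusion $P\subseteq V_P$ is a homotopy equivalence and $\langle V_P\rangle=\chi(P)$. The first assertion remains true after intersecting $V_P$ with a box that contains $P$. We translate the picture so that a chosen vertex of $P$ is the origin.
\end{nota}

\begin{prop}\label{contr}
For every $g\in(1+u)\Z[u]$ there is a contractible real algebraic set $V$, containing the origin, with $\langle V\rangle=1+g(\LL)$.
\end{prop}

\begin{proof}
Let $\Lambda\subseteq\KR$ be the set of classes $\langle V\rangle-1$, where $V$ is contractible and contains $0$. Let $V\subseteq\R^n$ and $V'$ be two such sets.

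The wedge $(V\times0)\cup(0\times V')$ shows that $\Lambda$ is closed under addition. The set
\[
\Sigma V=(V\times\R)\cup(\R^n\times\{1,-1\})
\]
is contractible and $\langle\Sigma V\rangle=2-\langle V\rangle$. So $\Lambda$ is a group. The product $V\times V'$ then shows that $\Lambda$ is closed under multiplication.

Now let $C=\{(xy-1)(x-y)=0\}\subseteq\R^2$. The line meets each branch of the hyperbola once, so $C$ is contractible. The part of the hyperbola in $(t^{-1}\MM)^2$ projects bijectively onto $\{-1<\val x<1\}$, which has volume $1-\LL$. Hence
\[
\langle C\rangle=(1-\LL)+1-2=-\LL .
\]
Thus $\Lambda$ contains $1+\LL$, and with it every integer combination of its positive powers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Necessity is (\ref{euler}). Conversely, suppose that $b(-1)=\chi(P)$. Then $g=b-\chi(P)$ is divisible by $1+u$. Let $V\subseteq\R^n$ be the wedge of $V_P$ and the set given by Proposition~\ref{contr}. We have $V\simeq P$ and $\langle V\rangle=b(\LL)$.

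Let $h(w,z)$ be the sum of the squares of homogenized equations of $V$. Where $z\ne0$, the real zero set $X$ of $h$ is given by $w/z\in V$. So $F(X)$ is homeomorphic to the intersection of $V$ with a large box, which is a deformation retract of $V$. The map $(w,z)\mapsto(w/z,z)$ identifies the set defining $\Mil(X)$ with the product of the set defining $\langle V\rangle$ and the open disc $t(1+\MM)$. So $\Mil(X)=b(\LL)$. Now apply parts (a) and (c) of Theorem~\ref{thick}.
\end{proof}

\begin{cor}\label{no:weight}
There is no way to equip $H_*(F_f,\mathbb F_2)$ with a filtration $W$, for all isolated singularities $f$, so that
\[
\beta(\Mil_f)=\sum_{i,j}\pm\dim\operatorname{gr}^W_jH_i(F_f,\mathbb F_2)\,u^j,
\]
whatever the signs. The same holds for Borel-Moore homology of the open Milnor fiber.
\end{cor}

\begin{proof}
Take $P$ to be a point and $b=2+u$. Then $F_f$ is a contractible manifold with boundary. Both homologies have total dimension $1$, so the right-hand side is a monomial.
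\end{proof}

Thus a real limit structure of the kind asked for in \cite{FY} must carry more than a filtration on homology.

\section{Splitting a cofibration}

\begin{thm}\label{main:B}
Let $Q\subseteq P$ be finite simplicial complexes, pointed at a vertex of $Q$. There are isolated singularities $f_+$, $f_-$ in the same variables such that
\[
F_{f_-}\simeq P,\qquad F_{f_+}\simeq Q\vee P/Q,
\]
while $\Mil_{f_+}=\Mil_{f_-}$ in $\KR$ and the zeta functions of $f_+$ and $f_-$ coincide.
\end{thm}

Use coordinates $(r,s,w,z)\in\R\times\R\times\R^n\times\R$, so that $d=n+3$. Let $k_P(w,z)$ and $k_Q(w,z)$ be the sums of the squares of homogenized equations of $V_P$ and $V_Q$, with the base vertex at $w=0$. Set
\begin{gather*}
e_\pm=rs\mp z^5(z-r)(z-s),\\
h_\pm=\big((r-z)^2+s^2+k_P\big)\,\big(r^2+(s-z)^2\big)\,\big(e_\pm^2+k_Q\big)\,|w|^2,
\end{gather*}
and let $X_\pm=h_\pm^{-1}(0)$. The theorem rests on two lemmas.

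\begin{lem}\label{twin:top}
$F(X_-)\simeq P$ and $F(X_+)\simeq Q\vee P/Q$.
\end{lem}

\begin{proof}
Fix $0<z\ll\epsilon\ll1$, and put $\eta=\pm z^5$ and $c=\eta z/(1-\eta)$. The curve $e_\pm=0$ is the hyperbola
\[
(r+c)(s+c)=\eta z^2/(1-\eta)^2 .
\]
It meets the square $D=[-\epsilon,\epsilon]^2$ in two disjoint arcs, whose union we denote by $C_\pm$. The points $(z,0)$ and $(0,z)$ lie on the same arc of $C_+$, and on different arcs of $C_-$.

Let $B=[-\epsilon,\epsilon]^n$, $P'=zV_P\cap B$, and $Q'=zV_Q\cap B$. By Notation~\ref{VP}, $(P',Q')\simeq(P,Q)$. The four factors of $h_\pm$ give
\[
F(X_\pm)=\big(\{(z,0)\}\times P'\big)\cup\big(\{(0,z)\}\times B\big)\cup(C_\pm\times Q')\cup(D\times\{0\}).
\]
Collapse the contractible set $D\times\{0\}$. What remains is a wedge of two reduced cylinders over $Q'$, with $P'$ and the contractible set $B$ each attached along a cross-section.

For the sign $-$, they are attached to different cylinders, and the result is homotopy equivalent to $P$. For the sign $+$, they are attached to the same cylinder, which gives $P/Q$. The other cylinder gives $Q$.
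\end{proof}

\begin{lem}\label{twin:bij}
There is a bijection $\Phi$ of $\MM^d\cap\{z\ne0\}$ onto itself, piecewise rational with piecewise rational inverse, such that
\[
z\circ\Phi=z,\qquad\rv(\rho\circ\Phi)=\rv\rho,\qquad\rv(h_-\circ\Phi)=\rv h_+ .
\]
It restricts to a bijection on arcs that preserves $\mu$.
\end{lem}

\begin{proof}
Let $\tau=\val z$, and call an element \emph{small} if its valuation exceeds $3\tau$. The map $v\mapsto v/(z-v)$ sends the small elements bijectively onto $\{\val>2\tau\}$, and it lowers the valuations of differences by $\tau$. If $v$ is not small, then $\val((z-v)/v)\ge-2\tau$.

The map $\Phi$ fixes $w$ and $z$. It is defined on four regions, each of which it preserves.

\emph{Neither $r$ nor $s$ is small.} Let $\Phi$ be the identity. Here $z^5(z-r)(z-s)/rs$ has valuation at least $\tau$, and so $\rv e_+=\rv e_-$.

\emph{Both are small.} Replace $r$ by the small element $r'$ with
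\[
\frac{r'}{z-r'}=-\frac r{z-r},\qquad\text{that is,}\qquad r'=-r-\frac{2r^2}{z-2r}.
\]
This is an involution, and
\[
e_-(r',s)=-\frac{z-r'}{z-r}\,e_+(r,s).
\]

\emph{Only $s$ is small.} Let $\kappa=2z^5(z-r)/r$, so that $\val\kappa\ge3\tau$. Replace $s$ by the small element $s'$ with
\[
\frac{s'}{z-s'}=\frac s{z-s}-\kappa .
\]
The inverse is obtained by changing the sign of $\kappa$. We have
\[
e_-(r,s')=\frac{z-s'}{z-s}\,e_+(r,s),\qquad\val(s'-s)=\tau+\val\kappa\ge3\tau+\val(z-r).
\]

\emph{Only $r$ is small.} Exchange the roles of $r$ and $s$ in the previous case.

In all four cases $\rv(e_-^2\circ\Phi)=\rv e_+^2$. Moreover, $\Phi$ either fixes the point, or moves one coordinate by an amount whose valuation exceeds those of $z$, $z-r$, and $z-s$. It therefore preserves the leading terms of $\rho$, of $(r-z)^2+s^2$, and of $r^2+(s-z)^2$. Each factor of $h_\pm$ is a sum of nonnegative terms, so $\rv(h_-\circ\Phi)=\rv h_+$.

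Now consider arcs with a fixed $\tau$, and a level $m\ge3\tau$. The four regions are cylinders at this level. We claim that $\Phi$ and $\Phi^{-1}$ respect congruence modulo $t^{m+1}$. In the second case this is clear from the formula for $r'$. In the third case, with $v=s/(z-s)$,
\[
s'=s-\frac{z\kappa}{(1+v)(1+v-\kappa)}.
\]
A change of the arc of order at least $m+1$ changes $\kappa=2z^6/r-2z^5$ by order at least $m+1$, and $v$ by order at least $m+1-\tau$. Since $\val(z\kappa)\ge4\tau$, the claim follows.

So $\Phi$ induces bijections on truncated arcs. These are regular with regular inverse on the pieces of a Zariski constructible partition, and hence preserve $\beta$. Summing over $\tau$, we see that $\Phi$ preserves $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Define $f_\pm$ from $h_\pm$ by (\ref{def:f}), with the same $M$, $N$, $L$. Theorem~\ref{thick}(a) and Lemma~\ref{twin:top} give the homotopy types.

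Membership in $\mathcal A$, $\mathcal B$, $\mathcal C_m^S$, or $\mathcal D_j$ depends only on $z$, $\rv h$, and $\rv\rho$. By Lemma~\ref{twin:bij}, $\Phi$ maps each of these sets for $f_+$ onto the corresponding set for $f_-$. The only exception is the arcs with $z=0$, which form a set of measure zero. Parts (b) and (d) of Theorem~\ref{thick} finish the proof.
\end{proof}

\begin{exam}
Let $P$ be the cone over $Q$. Then $F_{f_-}$ is contractible, whereas $F_{f_+}$ is homotopy equivalent to the wedge of $Q$ and its suspension. So an isolated singularity can share its motivic Milnor fiber and its zeta functions with one whose Milnor fiber is contractible, and yet have any number of components, or any finitely presented fundamental group.
\end{exam}

The last step is the argument by which Watts \cite{W} characterized the Euler characteristic. No additivity is assumed of the invariant.

\begin{cor}\label{only:chi}
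Let $\iota$ be any function on the homotopy types of nonempty finite polyhedra. Suppose that $\iota(F_f)=\iota(F_g)$ whenever $f$, $g$ are isolated singularities in the same variables, with nonempty Milnor fibers, that have the same motivic Milnor fiber in $\KR$ and the same zeta functions. Then $\iota$ is a function of the Euler characteristic.
\end{cor}

\begin{proof}
Theorem~\ref{main:B}, applied to $Q\vee R\subseteq P\vee R$, gives
\[
\iota(P\vee R)=\iota(Q\vee P/Q\vee R)
\]
for every pointed finite polyhedron $R$. Removing the simplices of $P$ one at a time, we find that $\iota(P)$ is the value of $\iota$ on a wedge of spheres, with one sphere for each simplex other than the base vertex.

The pair $S^k\subseteq D^{k+1}$ gives $\iota(R)=\iota(S^k\vee S^{k+1}\vee R)$. Using this twice, we may replace $S^{k+2}$ by $S^k$ in any wedge. We may also delete $S^0\vee S^1$. This leaves a wedge of $\chi(P)-1$ copies of $S^0$ if $\chi(P)\ge1$, and a wedge of $1-\chi(P)$ copies of $S^1$ otherwise.
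\end{proof}

\end{document}
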